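\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\dad}{dad}

\newenvironment{bnum}
{\begin{list}{}
    {\setlength{\labelwidth}{15pt}
     \setlength{\leftmargin}{20pt}
    }
}
{\end{list}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[An infinite dimensional odometer]{An amenable group of asymptotic dimension one with an infinite dimensional odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct a finitely generated amenable group of asymptotic dimension one which acts freely and minimally
on the Cantor set with infinite dynamic asymptotic dimension. Hence amenability of the group does not
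force the two dimensions to agree. The action is an odometer, and the corresponding box space has infinite
asymptotic dimension as well, whereas a second box space of the same group has dimension one.
The construction rests on a result about homology covers of finite graphs which we prove using profinite trees.
\end{abstract}

\section{Introduction}

In this paper we compare the asymptotic dimension of an amenable group with the dynamic asymptotic dimension
of its free actions on the Cantor set. The latter invariant was introduced by Guentner, Willett and Yu \cite{GWY}
with a view towards $ K $-theory and nuclear dimension of crossed products. By a theorem of Pilgrim \cite{Pilgrim},
for a free action of a countable group $ G $ on a finite dimensional compact metric space it is either equal
to $ \asdim G $ or infinite. There are two obvious reasons for the value to be infinite: the group may have
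infinite asymptotic dimension, or the action may fail to be amenable. Neither applies to an amenable group of
finite asymptotic dimension, and it has remained open whether all free Cantor actions of such a group are
finite dimensional. Our main result gives a negative answer. \\
The previous results go in the positive direction. Every countably infinite group of finite asymptotic dimension has
some free minimal Cantor action of finite dimension \cite{GWY}. For finitely generated nilpotent groups all free Cantor
actions are finite dimensional by the work of Szab\'o, Wu and Zacharias \cite{SWZ}. This was extended by
Bartels \cite{Bartels} to virtually nilpotent groups, and by Austad and B\"onicke \cite{AB} to partial actions.
Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} obtained the same conclusion for a large class of
groups which contains the virtually solvable groups of finite Pr\"ufer rank and the lamplighter group. \\
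There is a parallel question for box spaces. Their asymptotic dimension enters the estimates for the
nuclear dimension of crossed products in \cite{SWZ}, and it can be finite only for amenable groups.
Finn-Sell and Wu \cite{FW} studied box spaces of elementary amenable groups. Delabie and Tointon \cite{DT} showed
that the dimension of a box space defined by normal subgroups is either $ \asdim G $ or infinite, and that it is always
finite for virtually nilpotent groups. \\
We shall construct an amenable group $ G $ on two generators with $ \asdim G = 1 $, and two
sequences $ \sigma $ and $ \tau $ of subgroups of finite index which are regular approximations in the sense of \cite{SWZ},
such that
$$
\dad(G \curvearrowright X_\sigma) = \asdim \square_\sigma G = 1, \qquad
\dad(G \curvearrowright X_\tau) = \asdim \square_\tau G = \infty.
$$
Here $ X_\sigma $ and $ X_\tau $ are the associated odometers, which are free minimal Cantor systems.
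We point out that the subgroups in $ \sigma $ are normal while those in $ \tau $ are not. We do not know if a box space of infinite dimension
can be obtained from normal subgroups, and we make no claim about Borel asymptotic dimension. \\
The obstruction is a homomorphism $ G \rightarrow \mathbb{Z}/p\mathbb{Z} $, for an odd prime $ p $, which does not lift to
$ \mathbb{Z} $. If $ G $ has no element of order $ p $, a transfer argument shows that a colouring witnessing
$ \asdim G = 1 $ cannot be invariant under a subgroup of index prime to $ p $. In a different setting, obstructions coming from free
actions of $ \mathbb{Z}/p\mathbb{Z} $ were used by Tsukamoto, Tsutaya and Yoshinaga \cite{TTY} in connection with the marker property.
The main task is to produce $ G $. We cut a free group along level sets of periodic functions and make the stabilizers of the pieces finite.
Making subgroups of infinite index finite one after another is a familiar device, see the work of Ershov and Jaikin-Zapirain \cite{EJ}
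and the appendix by Agol, Groves and Manning to \cite{Agol}. The difficulty in our situation is that no $ p $-torsion
may be created in the process. \\
Let us indicate how the paper is arranged. In section \ref{secbox} we review box spaces and odometers, express their
dimension in terms of periodic colourings, and establish the obstruction. Section \ref{seccov} contains the main technical
result. It provides virtually abelian quotients without $ p $-torsion of the fundamental group of a graph in which
prescribed subgraphs have finite image. In section \ref{secab} we construct slowly varying functions on virtually abelian groups
which are far from constant on every orbit of an element of order $ p $. These two ingredients are applied alternately in
section \ref{secind}. Finally, the main theorem is stated and proved in section \ref{secmain}. \\
Throughout the paper $ p $ is a fixed odd prime.

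\section{Box spaces and odometers} \label{secbox}

In this section we recall the relevant notions of dimension and describe the obstruction. \\
Let $ G $ be a group with finite generating set $ S $. The Cayley graph of $ G $ has an edge from $ x $ to $ xs $ for all
$ x \in G $ and $ s \in S $. We equip $ G $ with the corresponding word metric, which is left invariant. \\
An $ r $-chain in a metric space is a finite sequence of points in which consecutive points have distance at most $ r $.
An $ (r,B) $-colouring with $ d + 1 $ colours is a partition of the space into sets $ Y_0, \dots, Y_d $ such that every $ r $-chain
inside one of these sets has diameter at most $ B $. The asymptotic dimension is at most $ d $ iff for every $ r $ there is such a
colouring for some $ B $, see \cite{BD}. A colouring of $ G $, or a function on $ G $, is called $ H $-invariant if it is
invariant under left translation by the subgroup $ H $. \\
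A free action of $ G $ on a compact space $ X $ has dynamic asymptotic dimension at most $ d $ if for every $ r $ there are
a number $ B $ and an open cover $ U_0, \dots, U_d $ of $ X $ with the following property. Whenever $ g_1, \dots, g_k \in G $ have length at
most $ r $ and the points $ x, g_1x, \dots, g_k \cdots g_1 x $ lie in the same set $ U_i $, the element $ g_k \cdots g_1 $ has length at
most $ B $. We write $ \dad(G \curvearrowright X) $ for the least such $ d $.
\begin{definition}
A regular approximation of $ G $ is a decreasing sequence $ \sigma = (G_n) $ of subgroups of finite index such that every nontrivial
element of $ G $ has no conjugate in $ G_n $ for large $ n $. The odometer of $ \sigma $ is the $ G $-space
$ X_\sigma = \varprojlim G/G_n $. The box space $ \square_\sigma G $ is the coarse disjoint union of the Schreier graphs $ G_n \backslash G $.
\end{definition}
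Up to replacing left by right these are the conventions of \cite{SWZ}. The action on $ X_\sigma $ is minimal, and regularity says precisely
that it is free. If $ G $ is infinite then $ X_\sigma $ is a Cantor set. Regularity also implies that, for given $ B $ and
large $ n $, every nontrivial element of $ G_n $ moves every point of $ G $ by more than $ B $. The next lemma is well known.
\begin{lemma} \label{periodic}
For a regular approximation $ \sigma = (G_n) $ the following conditions are equivalent.
\begin{bnum}
\item[a)] $ \dad(G \curvearrowright X_\sigma) \leq d $.
\item[b)] $ \asdim \square_\sigma G \leq d $.
\item[c)] For every $ r $ there exist $ n, B $ and a $ G_n $-invariant $ (r,B) $-colouring of $ G $ with $ d + 1 $ colours.
\end{bnum}
\end{lemma}
\proof An open cover of $ X_\sigma $ can be shrunk to a partition into clopen sets, and such a partition is pulled back from some
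$ G/G_n $. Partitions of $ G/G_n $ correspond to $ G_n $-invariant colourings of $ G $ if we give $ g $ the colour of $ g^{-1}G_n $.
Under this correspondence the condition defining a) becomes condition c). \\
A colouring as in c) descends to an $ (r,B) $-colouring of $ G_m \backslash G $ for all $ m \geq n $ because $ r $-chains can be lifted.
The remaining Schreier graphs form a bounded set, so b) follows. Conversely, take an $ (r,B) $-colouring of the box space. Choose $ n $ such
that nontrivial elements of $ G_n $ move all points by more than $ 2B + r $, and pull the colouring back from $ G_n \backslash G $ to $ G $.
Let $ x_0, \dots, x_k $ be an $ r $-chain of one colour and assume inductively that $ x_{k - 1} $ is within distance $ B $ of $ x_0 $.
There is $ h \in G_n $ such that $ hx_k $ is within distance $ B $ of $ x_0 $. Then $ h $ moves $ x_k $ by at most $ 2B + r $, so that $ h = 1 $.
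This yields c). \qed \\
We need the following case of the dichotomy mentioned in the introduction. The argument goes back to Yamauchi \cite{Yamauchi},
see also \cite{DT}, \cite{CJMST}, \cite{Pilgrim}.
\begin{lemma} \label{dichotomy}
Assume $ \asdim G \leq 1 $. If the conditions in lemma \ref{periodic} hold for some $ d $ then they hold for $ d = 1 $.
\end{lemma}
\proof For each $ t $ fix a $ (t,D(t)) $-colouring of $ G $ with two colours. Given $ r $, put $ r_0 = r $ and $ B_0 = D(r) $, and for
$ 1 \leq i \leq d $ put
$$
r_i = B_{i - 1} + 2r, \qquad B_i = D(r_i) + 2B_{i - 1} + 2r.
$$
Let $ Y_0, \dots, Y_d $ be a $ G_n $-invariant $ (r_d,B) $-colouring. By a component of $ Y_i $ we mean a class of points joined
by $ r_d $-chains in $ Y_i $. After increasing $ n $ we may assume that $ G_n $ permutes these components freely. On one component from each orbit
we use the fixed $ (r_i,D(r_i)) $-colouring, and we transport it to the other components by $ G_n $. This gives a $ G_n $-invariant
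$ (r_i,D(r_i)) $-colouring of $ Y_i $ with two colours. \\
Together these define a $ G_n $-invariant colouring of $ G $ with two colours. We claim that an $ r $-chain of one colour in
$ Y_0 \cup \cdots \cup Y_i $ has diameter at most $ B_i $. This is clear for $ i = 0 $, and by induction we may assume that the chain meets
$ Y_i $. The pieces of the chain outside $ Y_i $ have diameter at most $ B_{i - 1} $. Hence the points in $ Y_i $ form an $ r_i $-chain, and every other
point is within distance $ B_{i - 1} + r $ of one of them. The claim follows, and we have found an $ (r,B_d) $-colouring. \qed \\
Now we come to the obstruction.
\begin{prop} \label{obstruction}
Assume that $ G $ has finite abelianization, has no element of order $ p $, and admits a nontrivial homomorphism
$ \chi: G \rightarrow \mathbb{Z}/p\mathbb{Z} $. Then there is a number $ r $ such that no $ (r,B) $-colouring of $ G $ with two colours
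is invariant under a subgroup of finite index prime to $ p $.
\end{prop}
\proof Choose finitely many relators of $ G $ whose exponent sums span a subgroup of finite index in $ \mathbb{Z}^S $. Let
$ l \geq 1 $ be a bound for their lengths and put $ r = 2l + 1 $. Assume that an $ (r,B) $-colouring $ Y_0, Y_1 $ is invariant
under a subgroup $ H $ of finite index. Let $ A_i $ be the subgraph of the Schreier graph $ H \backslash G $ spanned by the vertices within
distance $ l $ of a vertex of colour $ i $. Every edge, and every loop labelled by one of our relators, is contained in $ A_0 $ or in $ A_1 $.
We view $ \chi $ as the $ 1 $-cochain with value $ \chi(s) $ on the edges labelled $ s $. \\
Consider a loop in $ A_i $ with label $ w $. Running through it repeatedly and lifting gives a path in $ G $ which stays within distance $ l $ of
$ Y_i $. The nearby points of $ Y_i $ form an $ r $-chain, so this path is bounded. Therefore $ w $ has finite order in $ G $. The order is prime to
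$ p $, and thus $ \chi(w) = 0 $. We deduce that there are functions $ u_i $ on the vertices of $ A_i $, with values in $ \mathbb{Z}/p\mathbb{Z} $, such that
$ \chi = \delta u_i $ on $ A_i $. \\
The difference $ u_0 - u_1 $ is constant on the components of $ A_0 \cap A_1 $. Let $ k $ be its lift with values in $ \{0, \dots, p - 1\} $.
Choose any integer valued lift $ U_0 $ of $ u_0 $, and an integer valued lift $ U_1 $ of $ u_1 $ which equals $ U_0 - k $ on $ A_0 \cap A_1 $.
Then $ \delta U_0 $ and $ \delta U_1 $ agree on common edges. They define an integral cochain $ \psi $ which reduces to $ \chi $ modulo $ p $ and vanishes
on all loops labelled by our relators. \\
Let $ \Psi(s) $ be the sum of the values of $ \psi $ on all edges labelled $ s $. Summing over the base points of the relator loops shows that the
homomorphism $ \Psi: \mathbb{Z}^S \rightarrow \mathbb{Z} $ vanishes on the exponent sums of the relators. Hence $ \Psi = 0 $. On the other hand
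$ \Psi(s) $ is congruent to $ [G:H] \chi(s) $ modulo $ p $. It follows that $ p $ divides $ [G:H] $. \qed

\section{Homology covers of finite graphs} \label{seccov}

In this section we prove the result which allows us to make subgroups finite without creating $ p $-torsion.
Graphs are oriented and may have loops and multiple edges, and group actions preserve the orientation. A cell is a vertex or an edge.
Connected graphs are nonempty.
\begin{theorem} \label{cover}
Let $ E $ be a finite group acting freely on a finite connected graph $ \Gamma $. Let $ \Pi $ be the fundamental group of $ E \backslash \Gamma $ and
let $ \Pi_0 $ be the normal subgroup corresponding to $ \Gamma $. Consider an $ E $-invariant set of connected subgraphs of $ \Gamma $, called faces,
whose union is $ \Gamma $. Assume that no face contains the orbit of a vertex under a subgroup of order $ p $ of $ E $.
Then there is a normal subgroup $ M $ of $ \Pi $ contained in $ \Pi_0 $ such that
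\begin{bnum}
\item[a)] $ \Pi/M $ is virtually abelian and has no element of order $ p $,
\item[b)] the fundamental group of each face has finite image in $ \Pi/M $.
\end{bnum}
\end{theorem}
The proof occupies the rest of this section. First we define normal subgroups $ \Pi_0 \supset \Pi_1 \supset \cdots $ of finite index in $ \Pi $,
with corresponding covering graphs $ \Gamma_i $, starting from $ \Gamma_0 = \Gamma $. The faces of $ \Gamma_i $ are the components of the
preimages of the faces of $ \Gamma $. Let $ L_i $ be the largest torsion-free quotient of $ H_1(\Gamma_i;\mathbb{Z}) $ in which all cycles contained
in a face vanish. We let $ \Pi_{i + 1} $ be the kernel of the natural homomorphism
$$
\Pi_i \rightarrow H_1(\Gamma_i;\mathbb{F}_2) \oplus L_i/pL_i.
$$
Since $ \Pi/\Pi_i $ permutes the faces of $ \Gamma_i $ this subgroup is normal in $ \Pi $. The covering maps induce homomorphisms
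$ L_i \rightarrow L_j $ for $ i \geq j $.
\begin{prop} \label{notorsion}
There is an index $ i $ such that every element of order $ p $ in $ \Pi/\Pi_i $ lies in $ \Pi_0/\Pi_i $.
\end{prop}
Let us explain how this implies theorem \ref{cover}. For such an index $ i $ let $ M $ be the kernel of $ \Pi_i \rightarrow L_i $.
Then $ M $ is normal in $ \Pi $, and $ \Pi/M $ contains $ L_i $ as a subgroup of finite index. A loop in a face of $ \Gamma $ which lifts to a loop in
$ \Gamma_i $ vanishes in $ L_i $. This gives b). \\
Assume that $ g \in \Pi $ has order $ p $ modulo $ M $. Since $ L_i $ is torsion-free, $ g $ has order $ p $ modulo $ \Pi_i $, and so $ g \in \Pi_0 $.
Let $ j < i $ be maximal with $ g \in \Pi_j $. As $ p $ is odd, the image of $ g $ in $ L_j/pL_j $ is nonzero. Hence $ g^p $ has nonzero image in $ L_j $.
This is impossible because $ M $ maps to zero in $ L_j $. We have thus obtained a). \\
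It remains to prove proposition \ref{notorsion}. We pass to the profinite graph $ \Gamma_\infty = \varprojlim \Gamma_i $. It is a pro-$ 2 $ tree in the
sense of \cite{Ribes}. The basic properties of its subtrees which we need are standard, and we include the short proofs.
We write $ x_i $ and $ Z_i $ for the images in $ \Gamma_i $ of a cell $ x $ and a subset $ Z $ of $ \Gamma_\infty $. A subgraph of $ \Gamma_\infty $ is a closed
set of cells which contains the endpoints of its edges. It is the inverse limit of its images. We call a subgraph $ Z $ a continuum if all $ Z_i $ are connected. \\
By compactness, an inverse limit of connected subgraphs of the graphs $ \Gamma_i $ is a continuum, and so is the intersection of a chain of continua.
The union of two continua which meet is a continuum. Moreover, if a continuum is the union of two nonempty subgraphs then these subgraphs meet, since
otherwise their images in $ \Gamma_i $ would be disjoint for large $ i $.
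\begin{lemma} \label{helly}
A nonempty intersection of two continua is a continuum. If finitely many continua meet pairwise then they have a common vertex.
\end{lemma}
\proof Let $ Z $ and $ Z' $ be continua and let $ x, y $ be vertices of $ Z \cap Z' $. Join $ x_{i + 1} $ to $ y_{i + 1} $ by a path in $ Z_{i + 1} $ and by a path in
$ Z'_{i + 1} $. By the definition of $ \Pi_{i + 1} $ the projections of these paths to $ \Gamma_i $ define the same chain modulo $ 2 $. This chain is supported in
$ Z_i \cap Z_i' $ and has boundary $ x_i + y_i $. Hence $ y_i $ lies in the component $ K_i $ of $ x_i $ in $ Z_i \cap Z'_i $. Since $ y $ was arbitrary we
obtain $ Z \cap Z' = \varprojlim K_i $, which is a continuum. \\
If the continua $ Z, Z', Z'' $ meet pairwise then $ (Z \cup Z') \cap Z'' $ is a continuum. It is the union of $ Z \cap Z'' $ and $ Z' \cap Z'' $,
so these two subgraphs meet. The case of more than three continua follows by induction, intersecting all of them with the last one. \qed \\
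Assume now that proposition \ref{notorsion} fails. Then the finite sets of elements of order $ p $ in $ \Pi/\Pi_i $ outside $ \Pi_0/\Pi_i $ are nonempty and form an
inverse system. A point $ c $ of the inverse limit generates a group $ C $ of order $ p $ which acts freely and compatibly on all graphs $ \Gamma_i $, and hence on
$ \Gamma_\infty $. By Zorn's lemma there is a minimal $ C $-invariant continuum $ D \subset \Gamma_\infty $.
\begin{lemma} \label{indecomposable}
If $ D $ is the union of finitely many continua then one of them is equal to $ D $.
\end{lemma}
\proof We show first that the translates of a continuum $ Z \subsetneq D $ under $ C $ are pairwise disjoint. Otherwise $ Z $ meets $ gZ $ for some generator $ g $ of $ C $.
The sets $ Z \cup gZ \cup \cdots \cup g^kZ $ are then continua, and for $ k = p - 1 $ we obtain $ D $ by minimality. Let $ Y $ be the last of them which is different
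from $ D $. Then $ D = Y \cup gY $, so $ Y $ meets $ gY $. If $ Y $ were disjoint from $ g^kY $ for some $ 1 < k < p $ we would have $ g^kY \subset gY $. Then $ Y $
would be $ C $-invariant, contradicting minimality. Hence the translates of $ Y $ meet pairwise. By lemma \ref{helly} their intersection is an invariant
continuum. It is contained in $ Y $, which again contradicts minimality. \\
Now assume that $ D $ is a finite union of proper subcontinua. Among the unions of some of these which are proper subcontinua of $ D $ choose a maximal one $ Y $.
One of the given continua, say $ Z $, meets $ Y $ without being contained in it, and so $ D = Y \cup Z $. By the first part $ cY $ and $ c^2Y $ are disjoint from $ Y $
and therefore contained in $ Z $. Here we use that $ p $ is odd. It follows that $ c^2Y \subset Z \cap cZ $, which contradicts the first part. \qed \\
Let $ \Phi $ be a face of $ \Gamma $ and let $ z $ be a cell of $ \Gamma_\infty $ lying over $ \Phi $. The components of $ z_i $ in the preimages of $ \Phi $
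form an inverse system. We call its limit a face of $ \Gamma_\infty $. These faces are continua, and each cell lies in only finitely many of them.
\begin{lemma} \label{cofacial}
For any two cells $ x, y $ of $ D $ there is a face of $ \Gamma_\infty $ which contains $ y $ and meets the orbit $ Cx $.
\end{lemma}
\proof Assume the contrary. Only finitely many faces meet $ Cx $, so there is an index $ i $ such that no face of $ \Gamma_i $ contains $ y_i $ and meets $ Cx_i $.
Let $ A $ be the union of the faces of $ \Gamma_i $ which meet $ Cx_i $, and let $ B $ be the union of the other faces. These are $ C $-invariant subgraphs
with $ A \cup B = \Gamma_i $, and we have $ y_i \notin A $ and $ x_i \notin B $. For $ j \geq i $ let $ A_j $ and $ B_j $ be their preimages in $ \Gamma_j $.
We claim that some component of $ A_j $ or $ B_j $ is $ C $-invariant and meets $ D_j $. \\
Let $ \Theta $ be the graph with three types of vertices, namely the components of $ A_j $, of $ B_j $ and of $ A_j \cap B_j $, in which each vertex of the third type
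is joined to the two components containing it. For a cell $ u $ of $ \Gamma_j $ let $ \phi(u) $ be the component of $ A_j \cap B_j $ containing $ u $ if there is one, and the
component of $ A_j $ or $ B_j $ containing $ u $ otherwise. The values of $ \phi $ on an edge and on one of its endpoints are equal or adjacent. Hence $ \phi $ defines a
$ C $-equivariant map from the barycentric subdivision of $ \Gamma_j $ to $ \Theta $. Each component of $ A_j $ or $ B_j $ is mapped into the star of the corresponding
vertex, which is a tree. Every face lies in such a component, and therefore $ \phi $ induces a homomorphism $ L_j \rightarrow H_1(\Theta;\mathbb{Z}) $. \\
If the claim is false then $ C $ acts freely on the connected graph $ \Theta' = \phi(D_j) $. Choose a path $ \gamma $ in $ D_{j + 1} $ from a vertex $ z $ to $ cz $.
The paths $ \gamma, c\gamma, \dots, c^{p - 1}\gamma $ form a loop in $ \Gamma_{j + 1} $, and the projection of this loop to $ \Gamma_j $ vanishes in $ L_j/pL_j $.
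Writing $ \gamma' $ for the image of $ \gamma $ in $ \Theta' $ we conclude that the chain
$$
\gamma' + c\gamma' + \cdots + c^{p - 1}\gamma'
$$
is zero modulo $ p $. The coefficient of an edge in this chain is the coefficient of its orbit in the projection of $ \gamma' $ to $ C \backslash \Theta' $.
This projection is thus a loop which vanishes in $ H_1(C \backslash \Theta';\mathbb{F}_p) $. However, the monodromy of the covering $ \Theta' \rightarrow C \backslash \Theta' $
factorizes over this homology group and is nontrivial on the loop, because $ \gamma' $ leads from a vertex $ v $ to $ cv $. This proves the claim. \\
The components as in the claim form an inverse system of nonempty finite sets. Hence we can choose them compatibly for all $ j \geq i $. Their inverse limit is an
invariant continuum $ P $ which meets $ D $ and lies over $ A $ or over $ B $. By lemma \ref{helly} and minimality we have $ D \subset P $. Then $ x_i $ and $ y_i $ are
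both in $ A $ or both in $ B $, which is a contradiction. \qed \\
Fix a vertex $ x $ of $ D $. According to lemma \ref{cofacial} the finitely many faces meeting $ Cx $ cover $ D $. They intersect $ D $ in continua, so by lemma
\ref{indecomposable} one of them contains $ D $. Its image in $ \Gamma $ is contained in a face and contains the orbit $ Cx_0 $. Since $ C $ maps onto a subgroup of
order $ p $ of $ E $ this is excluded by assumption. The proofs of proposition \ref{notorsion} and theorem \ref{cover} are now complete.

\section{Virtually abelian groups} \label{secab}

In this section we construct the functions along whose level sets we are going to cut. The oscillation of a real function on a set is the diameter of
its image. The number $ 1 $ counts as a power of $ p $.
\begin{prop} \label{function}
Let $ \Lambda $ be a virtually abelian group with finite generating set $ S $ and without elements of order $ p $. Let $ A $ be a free abelian normal subgroup of
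finite index, let $ W \subset \Lambda \setminus \{1\} $ be finite and let $ \epsilon > 0 $. Then there are a normal subgroup $ A' \subset A $ of finite index in $ \Lambda $
and an $ A' $-invariant function $ f: \Lambda \rightarrow \mathbb{R} $ with the following properties.
\begin{bnum}
\item[a)] We have $ |f(xs) - f(x)| \leq \epsilon $ for all $ x \in \Lambda $ and $ s \in S $.
\item[b)] If $ g \in \Lambda $ has order $ p $ modulo $ A' $ then $ g \in A $, and for every $ x \in \Lambda $ the oscillation of $ f $ on
$ \{x, gx, \dots, g^{p - 1}x\} $ is larger than $ 3 $.
\item[c)] No element of $ W $ has order a power of $ p $ modulo $ A' $.
\end{bnum}
\end{prop}
\proof We identify $ A $ with $ \mathbb{Z}^m $ and take $ A' = qA $ where $ q = 2^e p $ and $ e $ is large. Choose a transversal for $ A $ and write $ x = o(x)t $ with
$ o(x) \in A $ and $ t $ in the transversal. We have $ o(ax) = a + o(x) $ for $ a \in A $, and the differences $ o(xs) - o(x) $ take only finitely many values. Put
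$$
f(x) = \sum_{j = 1}^m R_j \cos\biggl(\frac{2 \pi o_j(x)}{q}\biggr), \qquad R_j = 100^{m + 1 - j},
$$
where $ o_j(x) $ are the coordinates of $ o(x) $. This function is $ A' $-invariant and satisfies a) if $ e $ is large. \\
Let $ g $ have order $ p $ modulo $ A' $ and write $ g^p = qa $ with $ a \in A $. Since $ A $ is torsion-free, $ g $ commutes with $ a $ and hence with $ b = (q/p)a $.
We obtain $ (gb^{-1})^p = 1 $, and therefore $ g = b \in A $. Moreover $ a \notin pA $. Let $ j $ be the first index such that $ p $ does not divide $ a_j $.
On the points $ g^kx $ the first $ j - 1 $ summands of $ f $ are constant. The $ j $-th summand takes the values $ R_j \cos(\theta + 2\pi k a_j/p) $ for some $ \theta $.
As $ p $ is odd these values have mean zero and mean square $ R_j^2/2 $, so their oscillation is at least $ R_j/\sqrt{2} $. The remaining summands have total
oscillation at most $ 2R_j/99 $. This proves b). \\
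If $ w \in W $ has finite order then this order is prime to $ p $, and it is preserved modulo the torsion-free group $ A' $. If $ w $ has infinite order then some power
of $ w $ is a nonzero element of $ A $. For large $ e $ this element is not in $ 2^eA $, and then $ w $ has even order modulo $ A' $. Hence c) holds as well. \qed \\
To start the induction we need one particular virtually abelian group. It is a flat manifold group with finite abelianization, of the kind studied by Hiller and Sah \cite{HS}.
From now on let $ F $ be the free group on $ S = \{a,b\} $ and let $ N_0 \subset F $ be the subgroup of words whose two exponent sums are divisible by $ p $.
\begin{lemma} \label{start}
There is a normal subgroup $ M_1 $ of $ F $ contained in $ N_0 $ such that $ F/M_1 $ is virtually abelian without elements of order $ p $, and such that $ M_1 $ contains
words $ w_a $ and $ w_b $ with exponent sums $ (p^2,0) $ and $ (0,p^2) $.
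\end{lemma}
\proof The abelianization of $ N_0 $ is the group of integral cycles in the Cayley graph of $ F/N_0 = (\mathbb{Z}/p\mathbb{Z})^2 $. The translation invariant cycles are the
integral combinations of $ z_a $ and $ z_b $, where $ z_s $ is the sum of the $ p^2 $ edges labelled $ s $. Let $ M_1 $ consist of the elements of $ N_0 $ whose cycle is invariant,
and let $ w_s \in M_1 $ have cycle $ z_s $. Then $ M_1 $ is normal in $ F $ and $ N_0/M_1 $ is free abelian. If $ g^p \in M_1 $ then the exponent sums of $ g^p $ are divisible by $ p^2 $.
Hence $ g \in N_0 $, and so $ g \in M_1 $. \qed

\section{The inductive construction} \label{secind}

In this section we construct a sequence of finite quotients of $ F $ together with periodic functions. We begin with some terminology. \\
Let $ T_0 $ be the Cayley tree of $ F $ and let $ f: F \rightarrow \mathbb{R} $ be a bounded function with oscillation at most $ 1/2 $ on each edge.
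\begin{definition}
A slab of level $ k \in \mathbb{Z} $ for $ f $ is a component of the subgraph of $ T_0 $ spanned by the vertices $ x $ with
$ k - \frac{1}{4} \leq f(x) \leq k + \frac{5}{4} $.
\end{definition}
The level is regarded as part of the slab. Every subtree on which $ f $ has oscillation at most $ 1/2 $ is contained in a slab, and in particular the slabs cover $ T_0 $.
Two different slabs can meet only if their levels are consecutive. Hence the nerve $ T(f) $ of this cover is a graph, which we orient by increasing level.
It is a tree because all nonempty intersections of slabs are trees. For a subtree $ \Sigma $ of $ T_0 $ the slabs meeting $ \Sigma $ span a subtree of $ T(f) $. \\
Assume that $ f $ is invariant under a subgroup $ N $ of finite index. Then $ N $ acts on $ T(f) $ with finite quotient. If $ h \in N $ maps some vertex of a slab
$ \Sigma $ into $ \Sigma $ then $ h\Sigma = \Sigma $, since both slabs have the same level. Consequently the stabilizer of $ \Sigma $ in $ N $ has finitely many orbits on $ \Sigma $. \\
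We are going to define functions $ f_n $ for $ n \geq 1 $. The slabs for $ f_n $ will be called slabs of stage $ n $, and we write $ T_n = T(f_n) $. By a slab of stage $ 0 $
we mean a single vertex of $ T_0 $. A translate of a slab is its image under left multiplication by an arbitrary element of $ F $. Finally, for $ s \in S $ let $ \ell_s $
be the subtree of $ T_0 $ spanned by the powers of the word $ w_s $ from lemma \ref{start}.
\begin{prop} \label{induction}
There are normal subgroups $ N_0 \supset N_1 \supset N_2 \supset \cdots $ of finite index in $ F $ and $ N_n $-invariant functions $ f_n: F \rightarrow \mathbb{R} $ such that the
following holds for all $ n \geq 1 $.
\begin{bnum}
\item[a)] The oscillation of $ f_n $ on each edge is at most $ \frac{1}{4n} $.
\item[b)] The oscillation of $ f_n $ on each translate of a slab of stage $ n - 1 $ is at most $ 1/2 $. The same bound holds for $ f_1 $ on $ \ell_a $ and $ \ell_b $.
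\item[c)] The elements of order $ p $ in $ F/N_n $ lie in an abelian subgroup of $ N_{n - 1}/N_n $. If $ g $ has order $ p $ modulo $ N_n $ and $ x \in F $,
then the oscillation of $ f_n $ on $ \{x, gx, \dots, g^{p - 1}x\} $ is larger than $ 3 $.
\item[d)] If $ w \notin N_{n - 1} $ has length at most $ n $ then the order of $ w $ modulo $ N_n $ is not a power of $ p $.
\item[e)] If $ h \in N_{n - 1} $ stabilizes a slab of stage $ j $ with $ 1 \leq j \leq n - 3 $ then $ h \in N_n $.
\end{bnum}
\end{prop}
\proof Along the way we construct normal subgroups $ M_n $ of $ F $ contained in $ N_{n - 1} $ such that
\begin{bnum}
\item[i)] $ \Lambda_n = F/M_n $ is virtually abelian and has no element of order $ p $,
\item[ii)] each slab of stage $ n - 1 $ has finite image in $ \Lambda_n $,
\item[iii)] all elements $ h $ as in e) lie in $ M_n $.
\end{bnum}
For $ n = 1 $ we use lemma \ref{start}. \\
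Assume that $ M_n $ is given. There are finitely many $ N_{n - 1} $-orbits of slabs of stage $ n - 1 $. By ii) the images of all their translates in $ \Lambda_n $ therefore have
uniformly bounded diameter. The images of $ \ell_a $ and $ \ell_b $ in $ \Lambda_1 $ are finite as well, because $ w_a, w_b \in M_1 $. We apply proposition \ref{function} to
$ \Lambda_n $, with $ A $ contained in $ N_{n - 1}/M_n $, with $ W $ the image of the set of words in d), and with $ \epsilon $ sufficiently small. Let $ N_n $ be the preimage
of $ A' $ and let $ f_n $ be the pullback of $ f $. Then a) to d) hold, and e) follows from iii) since $ M_n \subset N_n $. \\
It remains to construct $ M_{n + 1} $. Let $ E $ be the subgroup of $ F/N_n $ generated by the elements of order $ p $, and let $ N' $ be its preimage in $ F $. By c) the group $ E $ is
elementary abelian and $ N' $ is a normal subgroup of $ F $ with $ N_n \subset N' \subset N_{n - 1} $. Hence $ E $ acts on the finite connected graph
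$$
\Gamma = N_n \backslash T_{n - 1}.
$$
This action is free. Indeed, otherwise an element $ g $ of order $ p $ modulo $ N_n $ would stabilize a slab of stage $ n - 1 $. This slab would contain a set
$ \{x, gx, \dots, g^{p - 1}x\} $, in contradiction to b) and c). \\
For a slab $ \Sigma $ of stage $ n $ and $ y \in F $ let $ T(y\Sigma) $ be the subtree of $ T_{n - 1} $ spanned by the slabs of stage $ n - 1 $ which meet $ y\Sigma $. We take the images of these
subtrees in $ \Gamma $ as faces. They are connected, they are permuted by $ E $, and they cover $ \Gamma $ because the slabs of stage $ n $ cover $ T_0 $. \\
Let us verify the assumption of theorem \ref{cover}. Suppose that the image of $ T(y\Sigma) $ contains the orbit of a vertex under an element $ g \in N' \setminus N_n $.
Then there are a slab $ \Sigma' $ of stage $ n - 1 $ and elements $ h_k \in N_n $ such that $ y^{-1}h_kg^k\Sigma' $ meets $ \Sigma $ for $ 0 \leq k < p $. Choose a vertex $ x \in \Sigma' $.
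The oscillation of $ f_n $ on $ \Sigma $ is at most $ 3/2 $, so by b) the numbers
$$
f_n(y^{-1}h_kg^kx) = f_n((y^{-1}gy)^k y^{-1}x)
$$
lie in an interval of length $ 5/2 $. This contradicts c). \\
Thus theorem \ref{cover} yields a normal subgroup $ M $ of the fundamental group $ \Pi $ of $ E \backslash \Gamma = N' \backslash T_{n - 1} $. Fix a vertex $ v $ of $ T_{n - 1} $.
Sending $ g $ to the image of a path from $ v $ to $ gv $ defines a homomorphism $ \rho: N' \rightarrow \Pi $ with $ \rho^{-1}(\Pi_0) = N_n $, compare \cite{Serre}.
It vanishes on all elements which fix a vertex of $ T_{n - 1} $. Moreover, a subgroup of $ N_n $ preserving $ T(y\Sigma) $ is mapped into a conjugate of the fundamental group of
the corresponding face. We put
$$
M' = \rho^{-1}(M), \qquad M_{n + 1} = \bigcap_{y \in F} y^{-1}M'y.
$$
This is a finite intersection of normal subgroups of $ N' $ contained in $ N_n $. The group $ N'/M_{n + 1} $ embeds into a finite power of $ \Pi/M $, so it is virtually abelian
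without elements of order $ p $. An element of order $ p $ in $ F/M_{n + 1} $ would have image in $ E $ and hence lie in $ N'/M_{n + 1} $. This proves i). \\
Let $ H $ be the stabilizer in $ N_n $ of a slab $ \Sigma $ of stage $ n $. For every $ y \in F $ the group $ yHy^{-1} $ preserves $ T(y\Sigma) $ and therefore has finite image in $ N'/M' $.
It follows that $ H $ has finite image in $ F/M_{n + 1} $. Since $ H $ has finitely many orbits on $ \Sigma $ we obtain ii). \\
Finally let $ h \in N_n $ stabilize a slab $ \Sigma $ of stage $ j $ with $ 1 \leq j \leq n - 2 $, and let $ y \in F $. Repeated application of b) shows that $ y\Sigma $ is contained in a slab
$ \Sigma' $ of stage $ n - 1 $. The element $ yhy^{-1} \in N_{n - 1} $ preserves $ y\Sigma $, so it fixes the vertex $ \Sigma' $ of $ T_{n - 1} $. Hence it lies in the kernel of $ \rho $.
We conclude $ h \in M_{n + 1} $, which is iii). \qed

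\section{The main theorem} \label{secmain}

In this section we pass to the limit and obtain the result announced in the introduction.
\begin{theorem} \label{main}
There exists an infinite, residually finite, amenable group $ G $ on two generators with $ \asdim G = 1 $ which has the following properties.
\begin{bnum}
\item[a)] There is a regular approximation $ \sigma $ of $ G $ by normal subgroups such that
$$
\dad(G \curvearrowright X_\sigma) = \asdim \square_\sigma G = 1.
$$
\item[b)] There is a regular approximation $ \tau $ of $ G $ such that
$$
\dad(G \curvearrowright X_\tau) = \asdim \square_\tau G = \infty.
$$
\end{bnum}
In particular $ G $ acts freely and minimally on the Cantor set with infinite dynamic asymptotic dimension.
\end{theorem}
\proof Let $ N_n $ and $ f_n $ be as in proposition \ref{induction}. We put $ R = \bigcap_n N_n $ and $ G = F/R $. The functions $ f_n $ descend to $ G $, and
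$ \sigma = (N_n/R) $ is a regular approximation by normal subgroups. \\
Let $ \Sigma $ be a slab of stage $ j \geq 1 $. Its stabilizer in $ N_{j + 2} $ has finitely many orbits on $ \Sigma $. By part e) of proposition \ref{induction} and induction this stabilizer is
contained in every $ N_n $, and hence in $ R $. Thus every slab has finite image in $ G $. For a fixed stage there are finitely many slabs up to translation, so the diameters of these images are bounded. \\
We show next that $ G $ satisfies the assumptions of proposition \ref{obstruction}. By part b) of proposition \ref{induction} the trees $ \ell_a $ and $ \ell_b $ are contained in slabs of stage $ 1 $.
Hence $ w_a $ and $ w_b $ have finite order in $ G $, and in view of their exponent sums the abelianization of $ G $ is finite. Since $ R \subset N_0 $ there is a homomorphism from $ G $ onto
$ \mathbb{Z}/p\mathbb{Z} $. According to part d), the order of a nontrivial element of $ G $ in $ F/N_n $ is not a power of $ p $ once $ n $ is large. In particular $ G $ has no element of order $ p $.
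Having a quotient of order $ p $, it must be infinite. \\
Colour $ x \in G $ by the parity of $ \lfloor f_n(x) \rfloor $. This colouring is invariant under $ N_n/R $. Along an $ n $-chain the value of $ f_n $ changes by at most $ 1/4 $ in each step.
Hence $ \lfloor f_n \rfloor $ is equal to a constant $ k $ on an $ n $-chain of one colour, and on geodesics between consecutive points $ f_n $ takes values in $ [k - \frac{1}{4}, k + \frac{5}{4}] $.
Lifting these geodesics to $ T_0 $ we see that the chain lies in the image of a slab of stage $ n $. We have therefore found an $ (n,B) $-colouring with two colours for some $ B $.
This shows $ \asdim G \leq 1 $, and by lemma \ref{periodic} the two dimensions in a) are at most one. None of these three numbers is zero because $ G $ is infinite and finitely generated. \\
Let us prove that $ G $ is amenable. For $ t \in [-\frac{1}{4},\frac{1}{4}] $ we call an edge in the Cayley graph of $ F/N_n $ cut if $ \lfloor f_n - t \rfloor $ takes different values at its endpoints.
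A given edge is cut for a proportion at most $ \frac{1}{2n} $ of the parameters $ t $. There are $ 2|F/N_n| $ edges, so for some $ t $ at most $ |F/N_n|/n $ edges are cut. After deleting them there is a
component $ \Omega $ which carries at most $ 2|\Omega|/n $ ends of cut edges. Let $ \Omega' $ be a component of the preimage of the graph $ \Omega $ in the Cayley graph of $ G $. It is contained in the image of a slab
and hence finite. Since $ \Omega' $ is a covering of $ \Omega $, at most $ 2|\Omega'|/n $ edges leave $ \Omega' $. Letting $ n $ vary we obtain a F\o lner sequence. \\
It remains to prove b). Choose Sylow $ p $-subgroups $ P_n $ of $ F/N_n $ such that $ P_{n + 1} $ maps onto $ P_n $, and let $ G_n $ be the preimage of $ P_n $ in $ G $. These subgroups are decreasing and
have index prime to $ p $. If $ g \in G $ has a conjugate in $ G_n $ then its order in $ F/N_n $ is a power of $ p $. For $ g \neq 1 $ we have seen that this fails when $ n $ is large. Hence $ \tau = (G_n) $ is a
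regular approximation. Assume that one of the two dimensions in b) is finite. Then lemma \ref{periodic} and lemma \ref{dichotomy} provide, for every $ r $, an $ (r,B) $-colouring of $ G $ with two
colours which is invariant under some $ G_n $. This contradicts proposition \ref{obstruction}. \qed \\
We close with two remarks. Firstly, $ X_\sigma $ is a profinite group and $ X_\tau $ is its quotient by the closed subgroup $ \varprojlim P_n $. Thus dividing by a free action of a compact group which commutes
with $ G $ may raise the dynamic asymptotic dimension from one to infinity, even though both $ G $-actions are free, minimal and equicontinuous. Secondly, the amenability dimension and the tower dimension of a
free action are bounded below by its dynamic asymptotic dimension \cite[Theorem 5.14]{Kerr}. Hence they are infinite for $ X_\tau $, too.

\begin{thebibliography}{99}

\bibitem{Agol} Agol, I., The virtual Haken conjecture, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045 - 1087
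\bibitem{AB} Austad, A., B\"onicke, C., Polynomial growth and dynamic asymptotic dimension, arXiv:2611.21133 (2026)
\bibitem{Bartels} Bartels, A., Coarse flow spaces for relatively hyperbolic groups, Compos. Math. 153 (2017), 745 - 779
\bibitem{BD} Bell, G., Dranishnikov, A., Asymptotic dimension, Topology Appl. 155 (2008), 1265 - 1296
\bibitem{CJMST} Conley, C., Jackson, S., Marks, A., Seward, B., Tucker-Drob, R., Borel asymptotic dimension and hyperfinite equivalence relations,
Duke Math. J. 172 (2023), 3175 - 3226
\bibitem{DT} Delabie, T., Tointon, M., The asymptotic dimension of box spaces of virtually nilpotent groups, Discrete Math. 341 (2018), 1036 - 1040
\bibitem{EJ} Ershov, M., Jaikin-Zapirain, A., Groups of positive weighted deficiency and their applications, J. Reine Angew. Math. 677 (2013), 71 - 134
\bibitem{FW} Finn-Sell, M., Wu, J., The asymptotic dimension of box spaces for elementary amenable groups, arXiv:1508.05018 (2015)
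\bibitem{GWY} Guentner, E., Willett, R., Yu, G., Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $ C^* $-algebras,
Math. Ann. 367 (2017), 785 - 829
\bibitem{HS} Hiller, H., Sah, C.-H., Holonomy of flat manifolds with $ b_1 = 0 $, Quart. J. Math. Oxford 37 (1986), 177 - 187
\bibitem{Kerr} Kerr, D., Dimension, comparison, and almost finiteness, J. Eur. Math. Soc. 22 (2020), 3697 - 3745
\bibitem{Pilgrim} Pilgrim, S., Topological rigidity of the dynamic asymptotic dimension, arXiv:2309.08328 (2023)
\bibitem{Ribes} Ribes, L., Profinite graphs and groups, Ergebnisse der Mathematik und ihrer Grenzgebiete 66, Springer, 2017
\bibitem{Serre} Serre, J.-P., Trees, Springer, 1980
\bibitem{SWZ} Szab\'o, G., Wu, J., Zacharias, J., Rokhlin dimension for actions of residually finite groups, Ergodic Theory Dynam. Systems 39 (2019), 2248 - 2304
\bibitem{TTY} Tsukamoto, M., Tsutaya, M., Yoshinaga, M., $ G $-index, topological dynamics and the marker property, Israel J. Math. 251 (2022), 737 - 764
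\bibitem{Yamauchi} Yamauchi, T., Hereditarily infinite-dimensional property for asymptotic dimension and graphs with large girth, Fund. Math. 236 (2017), 187 - 192

\end{thebibliography}

\end{document}
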